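# The logic of reflection and conservativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Beklemishev's conjecture that the reflection calculus with conservativity operators, $\mathrm{RC}^\nabla$, is arithmetically complete over every sound extension of elementary arithmetic. We also show that it is decidable in polynomial time. We then determine the full propositional logic of all the uniform reflection principles and all the $\Pi_n$-conservativity relations over sound extensions of Peano arithmetic, with negation and arbitrary nesting. This logic is decidable. Its completeness theorem unifies the theorems on the polymodal provability logic GLP, the interpretability logic ILM, and the logics of $\Pi_n$-conservativity.

## 1. Introduction

Throughout, $T$ is a sound, elementarily axiomatized arithmetical theory that provably contains elementary arithmetic $\mathrm{EA}$, and $\Box$ is its provability predicate. For an elementarily numerated extension $U$ of $T$, put

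- $\Diamond_nU=T+{}$"every $\Pi_{n+1}$-theorem of $U$ is true";
- $\nabla_nU=T+{}$all $\Pi_{n+1}$-theorems of $U$.

For sentences, define
$$\langle n\rangle\varphi:\quad \forall\pi\in\Pi_{n+1}\,(\Box(\varphi\to\pi)\to\mathrm{True}(\pi)),$$
$$\varphi\rhd_n\psi:\quad \forall\pi\in\Pi_{n+1}\,(\Box(\psi\to\pi)\to\Box(\varphi\to\pi)),$$
and $[n]\varphi=\neg\langle n\rangle\neg\varphi$. We determine the general laws of these notions.

### Previous results

Solovay [17] proved that the logic of $[0]$ is GL. Japaridze [13] and Ignatiev [12] proved that the joint logic of all $[n]$ over PA is GLP; see also [3]. Berarducci [7] and Shavrukov [16] proved that ILM is the logic of interpretability over PA. Hájek and Montagna [9] proved that ILM is the logic of $\rhd_0$ for sound extensions of $\mathrm I\Sigma_1$. Ignatiev [11] found the logic of each single $\rhd_n$, $n\ge1$, over PA.

Dashkov [8] axiomatized the strictly positive fragment RC of GLP and showed that it is decidable in polynomial time. Beklemishev [4] added full uniform reflection. In [5] he added the operators $\nabla_n$, obtaining $\mathrm{RC}^\nabla$. He proved that this calculus is sound, that its *variable-free* fragment is complete and decidable, and that it is not the strictly positive fragment of any normal modal logic. He conjectured that the whole calculus is complete.

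To my knowledge, this conjecture has remained open, and the joint logic of the $[n]$ and $\rhd_n$ was unknown.

### The calculus of theories

Formulas of $\mathrm{RC}^\nabla$ are built from variables and $\top$ by $\wedge,\Diamond_n,\nabla_n$. The letter $M$ stands for $\Diamond$ or $\nabla$. The calculus derives sequents $A\vdash B$. It has the laws of a semilattice with top, monotonicity of each modality, and the axioms
$$M_nM_nA\vdash M_nA,\qquad A\vdash\nabla_nA,\qquad \Diamond_nA\vdash\nabla_nA,$$
$$M_nA\vdash M_mA,\qquad M_nA\wedge M_mB\vdash M_n(A\wedge M_mB)\qquad(m<n),$$
$$\Diamond_m\nabla_nA\vdash\Diamond_mA,\qquad \nabla_n\Diamond_mA\vdash\Diamond_mA\qquad(m\le n).$$

An interpretation $*$ sends variables to numerated extensions of $T$, $\top$ to $T$, $\wedge$ to union, and the modalities to the operators above. Write $U\le V$ if $T\vdash\forall x(\Box_Vx\to\Box_Ux)$. By soundness, $U$ then contains $V$.

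**Theorem A.** *The following are equivalent.*

1. *$A\vdash B$ is derivable in $\mathrm{RC}^\nabla$.*
2. *$A^*\le B^*$ for every interpretation.*
3. *$A^*$ contains $B^*$ whenever the variables are interpreted by finite extensions of $T$.*

*These conditions are decidable in polynomial time.*

The equivalence of 1 and 2 is Conjecture 1 of [5] in full generality, including $T=\mathrm{EA}$.

### The full logic of sentences

Now take the language with Boolean connectives and all $[n]$ and $\rhd_n$. A *realization* $*$ sends variables to sentences. The *$n$-literals* are the formulas

- $[m]\varphi$ for $m\le n$, and $\neg[m]\varphi$ for $m<n$;
- all $\neg(\varphi\rhd_k\psi)$, if $n\ge1$;
- all $\varphi\rhd_k\psi$, if $n\ge2$.

Their realizations are $\Sigma_{n+1}$. The logic GLPC has the axioms and rules of GL for each $[n]$ and the following axioms, where $S$ is a conjunction of $n$-literals.

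- **(C1)** $[n]\varphi\to[n+1]\varphi$, and $S\to[n]S$.
- **(C2)** $[0](\varphi\to\psi)\to\varphi\rhd_n\psi$.
- **(C3)** $(\varphi\rhd_n\psi)\wedge(\psi\rhd_n\chi)\to\varphi\rhd_n\chi$, and $(\varphi\rhd_n\chi)\wedge(\psi\rhd_n\chi)\to(\varphi\vee\psi)\rhd_n\chi$.
- **(C4)** $\varphi\rhd_n\psi\to(\langle n\rangle\varphi\to\langle n\rangle\psi)$, and $\langle n\rangle\varphi\rhd_n\varphi$.
- **(C5)** $\varphi\rhd_{n+1}\psi\to\varphi\rhd_n\psi$, and $\varphi\rhd_n\psi\to(\varphi\wedge S)\rhd_n(\psi\wedge S)$.

**Theorem B.** *Suppose $T\supseteq\mathrm{PA}$.*

1. *$\mathrm{GLPC}\vdash\varphi$ iff $T\vdash\varphi^*$ for every realization.*
2. *$\varphi^*$ is true for every realization iff $\varphi$ follows by modus ponens from theorems of GLPC and formulas $[n]\psi\to\psi$.*

*Both logics are decidable.*

For such $T$, the relation $\rhd_0$ is relative interpretability (Orey–Hájek; see [10]). So Theorem B also gives the joint logic of interpretability and uniform reflection. Some induction in $T$ is necessary, since the logic of $\rhd_0$ over PRA properly extends ILM [6].

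Neither theorem is a special case of the other: Theorem B allows negation and nested conservativity statements, whereas Theorem A concerns infinite theories. The two proofs are independent.

## 2. Standard facts

We use the following facts from [2, 10]. Formula classes are prenex, with bounded matrices that may contain exponentiation. By $\mathrm I\Sigma_0$ we mean EA.

- Over EA, $\langle0\rangle\varphi$ expresses the consistency of $T+\varphi$. For $n\ge1$, $\langle n\rangle\varphi$ is equivalent to "all $\Sigma_n$-theorems of $T+\varphi$ are true". Also, $[n]\varphi$ holds iff $\varphi$ follows in $T$ from a true $\Sigma_{n+1}$-sentence.
- $T+\langle n+1\rangle\top\vdash\mathrm I\Sigma_n$. For $n\ge1$, $\mathrm I\Sigma_n$ proves $\Sigma_n$-collection and induction for $\Delta_0(\Sigma_n)$-formulas.
- *Small reflection.* Fix $n$. Provably in EA, for all $\varphi$ and $k$, the theory $T+\varphi$ proves: "every $\theta\in\Sigma_n\cup\Pi_n$ such that $\varphi\to\theta$ has a $T$-proof $\le\bar k$ is true".

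From [5, §§2–3] we use the soundness of $\mathrm{RC}^\nabla$ for $\le$. In particular, union is a meet and the operators are monotone. We also use that, provably in EA, the theorems of $\nabla_nU$ are the $T$-consequences of single $\Pi_{n+1}$-theorems of $U$. Finally, for $m<n$ the following equivalences are derivable:
$$\Diamond_n(A\wedge M_mB)\equiv\Diamond_nA\wedge\Diamond_mB,\qquad \nabla_n(A\wedge M_mB)\equiv\nabla_nA\wedge M_mB.\tag{1}$$

We identify a sentence $\varphi$ with the theory $T+\varphi$.

## 3. Proof of Theorem A

Since $\mathrm{RC}^\nabla$ is Kripke incomplete [5], we embed a failed proof search into arithmetic. Failed proof searches are also used in [1], for GL and Carlson's logic ER.

### 3.1. Goals

A formula is *ordered* if no modality lies in the scope of one with a larger index. Applying (1) from left to right orders any formula. This takes polynomial time, because each step moves a modal subformula outwards and copies nothing.

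Fix $N\ge1$ larger than all indices under consideration. Let $O_n$ be the set of ordered formulas with indices in $[n,N)$. Thus $O_N$ consists of conjunctions of variables. For $n<N$, each $A\in O_n$ is the conjunction of a formula $A^+\in O_{n+1}$ and of its *$n$-conjuncts* $M_nD$, where $D\in O_n$.

A *goal* of *level* $n\le N$ and *mode* $M$ is an expression $A\Rightarrow M_nC$ with $A,C\in O_n$. The *solvable* goals are generated by these rules, where $n<N$.

- **(G0)** $A\Rightarrow\nabla_NC$, if every variable of $C$ occurs in $A$.
- **(G1)** $A\Rightarrow\nabla_nC$, if $D\Rightarrow\nabla_nC$ for some $n$-conjunct $M_nD$ of $A$.
- **(G2)** $A\Rightarrow\Diamond_nC$, if $D\Rightarrow\nabla_nC$ for some $n$-conjunct $\Diamond_nD$ of $A$, or $D\Rightarrow\Diamond_nC$ for some $n$-conjunct $\nabla_nD$ of $A$.
- **(G3)** $A\Rightarrow\nabla_nC$, if $A^+\Rightarrow\nabla_{n+1}C^+$ and $A\Rightarrow M_nE$ for every $n$-conjunct $M_nE$ of $C$.
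- **(G4)** $A\Rightarrow\Diamond_nC$, if $A^+\Rightarrow\Diamond_{n+1}C^+$ and $A\Rightarrow\Diamond_nE$ for every $n$-conjunct $M_nE$ of $C$.

**Lemma 1.**

(a) *Solvable goals are derivable sequents.*

(b) *Suppose $C$ contains no variable and no $\Diamond$. Then $A\Rightarrow\nabla_nC$ is solvable. So is $A\Rightarrow\Diamond_nC$, if $A$ contains a $\Diamond$.*

(c) *Let $A,B\in O_0$ and let $p$ be a new variable. If $p\wedge A\Rightarrow\nabla_0(p\wedge B)$ is solvable, then $A\vdash B$ is derivable.*

*Proof.* (a) Rules (G0)–(G2) follow directly from the axioms. By (1), the premises of (G3) give $A\vdash\nabla_{n+1}C$, and those of (G4) give $A\vdash\Diamond_{n+1}C$.

(b) The first claim follows inductively from (G0) and (G3). For the second, induct on total length plus $N-n$. If an $n$-conjunct of $A$ contains a $\Diamond$, use (G2). Otherwise $A^+$ contains one; use (G4).

(c) By induction, no goal $D\Rightarrow\nabla_n(p\wedge C)$ with $p$ absent from $D$ is solvable. So the given goal is obtained by (G0) followed by $N$ uses of (G3). By (a), their premises show that $p\wedge A$ derives every conjunct of $B$. Substitute $\top$ for $p$. ∎

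**Proposition 2.** *If $A\Rightarrow\nabla_0C$ is unsolvable, there is an interpretation by finite extensions of $T$ under which $A^*$ does not contain $C^*$.*

This implies Theorem A. Soundness gives $1\Rightarrow2\Rightarrow3$. For ordered $A,B$, condition 3 and Proposition 2 make the goal in Lemma 1(c) solvable, which gives 1.

Derivability is therefore equivalent to solvability of that goal. Each goal reached backwards from it is determined by a level, a mode, and one subformula occurrence on each side. Levels that do not occur as indices can be skipped. Hence dynamic programming decides solvability in polynomial time.

It remains to prove Proposition 2.

### 3.2. Splitting without enough induction

Solovay constructions normally compare least witnesses of $\Sigma_{n+1}$-sentences. That uses $\mathrm I\Sigma_n$, which is unavailable here. The next lemma replaces this comparison.

Let a $\Pi_{n+1}$-sentence be presented as $\chi=\forall u\exists v\,\theta(u,v)$, with $\theta\in\Pi_{n-1}$. Put
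$$\chi[k]:=\exists w\,\forall u\le k\ \theta(u,(w)_u).$$
For $n=0$, $\theta$ is bounded and $v,w$ are omitted. The formula $\chi[k]$ is $\Sigma_n$ and downward closed in $k$. Moreover $\mathrm I\Sigma_n\vdash\chi\to\forall k\,\chi[k]$.

**Lemma 3.** *Given $\Pi_{n+1}$-sentences $\chi_0,\dots,\chi_{r-1}$, there are $\Sigma_{n+1}$-sentences $\rho_0,\dots,\rho_{r-1}$, pairwise incompatible in EA, such that $T+\langle n\rangle\top$ proves*
$$\rho_i\to\exists k\,\neg\chi_i[k]\qquad\text{and}\qquad\bigwedge_i\neg\rho_i\to\bigwedge_i\chi_i.$$
*The same holds with parameters.*

*Proof.* For $n=0$, let $\rho_i$ say that the least pair $(u,i')$ with $\neg\theta_{i'}(u)$ exists and has $i'=i$.

Let $n\ge1$, and work in $\mathrm I\Sigma_{n-1}$. Put $c_0=0$. Given $c_j$, put $i=j\bmod r$, and let $c_{j+1}$ be the least $w>c_j$ with $\forall u\le c_j\,\theta_i(u,(w)_u)$, if there is one. Sequences can be padded, so $c_{j+1}$ exists iff $\chi_i[c_j]$ holds.

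Being a code of $(c_0,\dots,c_j)$ is a $\Delta_0(\Sigma_{n-1})$ property. It is bounded for $n=1$, and equivalent to a $\Sigma_n$ property by collection for $n>1$. So some $\Sigma_n$-formula $F(j)$ expresses "$c_j$ exists" in $\mathrm I\Sigma_{n-1}$. Define
$$\rho_i:=\exists j\,\bigl(j\equiv i\!\!\pmod r\ \wedge\ F(j)\ \wedge\ \forall j'>j\,\neg F(j')\bigr).$$
These sentences are $\Sigma_{n+1}$. They are incompatible in EA because a maximum is unique. The first required implication is immediate.

For the second, suppose $\chi_i$ fails at $u$. Increasing sequences bounded by $u$ have elementarily bounded codes. So there is a last $j$ with $c_j\le u$. Choose $j'\in\{j+1,\dots,j+r\}$ congruent to $i$. If $c_{j'}$ exists, it exceeds $u$, and $c_{j'+1}$ does not exist. Thus $F$ has a maximum among $j,\dots,j+r$, and some $\rho_{i'}$ holds. ∎

### 3.3. The interpretation

For $A\in O_n$, define a set $\mathrm{Ex}(A)$ recursively. It contains

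- every $n$-conjunct $\Diamond_nD$ of $A$;
- every $n$-conjunct $\nabla_nD$ of $A$ such that $D^+$ contains a $\Diamond$;
- all members of $\mathrm{Ex}(D)$, for every other $n$-conjunct $\nabla_nD$ of $A$.

Let $P$ be the conjunction of all variables in the given goal. It derives every $\Diamond$-free formula in these variables. By induction,
$$P\wedge A^+\wedge\bigwedge\mathrm{Ex}(A)\vdash A.\tag{2}$$

Build a finite tree of unsolvable goals, with the given goal at the root $o$. Nodes of level $N$ are leaves. A node $s$ with goal $A\Rightarrow M_nC$, $n<N$, is *critical* if $A^+\Rightarrow M_{n+1}C^+$ is unsolvable.

If $s$ is not critical, some other premise of (G3) or (G4) is unsolvable. Give $s$ one child $s'$ carrying that premise.

If $s$ is critical, give it a child $s'$ carrying $A^+\Rightarrow M_{n+1}C^+$, and the following further children, called *exits*.

- In mode $\nabla$, each $n$-conjunct $\Diamond_nD$ or $\nabla_nD$ of $A$ gives a *strict* exit $D\Rightarrow\nabla_nC$.
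- In mode $\Diamond$, each $\Diamond_nD\in\mathrm{Ex}(A)$ gives a *strict* exit $D\Rightarrow\nabla_nC$, and each $\nabla_nD\in\mathrm{Ex}(A)$ gives a *weak* exit $D\Rightarrow\Diamond_nC$.

These goals are unsolvable by (G1) and (G2). In all cases call $s'$ the *continuation* of $s$. The root counts as a strict exit.

A critical node is *flat* if its mode is $\Diamond$ and $A$ contains no $\Diamond$. A flat node has no exits.

We define sentences $\chi_t,\rho_t,e_s,\ell_s$ and formulas $G_s(k)$ together. The only circularity is that $\chi_t$ mentions Gödel numbers of the $\ell$'s, so the simultaneous fixed point lemma applies.

1. For a strict exit $t$ of level $n$, let $\chi_t$ be $\langle n\rangle\ell_t$. Present it so that its $u$-th instance says: "if $u$ is a $T$-proof of $\ell_t\to\sigma$ with $\sigma\in\Sigma_n$, then $\sigma$ is true". For $n=0$ use "$u$ is not a $T$-proof of $\neg\ell_t$".
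2. Put $G_s(k)=\chi_a[k]$, where $a$ is the last strict exit on the path from $o$ to $s$, inclusive.
3. For a weak exit $t$ of level $n$, let $\chi_t$ say: "for every $k$ with $G_t(k)$, every $\pi\in\Pi_{n+1}$ such that $\ell_t\to\pi$ has a $T$-proof $\le k$ is true". This is $\Pi_{n+1}$.
4. Obtain the $\rho_t$ by applying Lemma 3 to the exits of each critical node, and to $\chi_o$ alone.
5. Put $e_o=\rho_o$, and $e_t=e_s\wedge\rho_t$ for each exit $t$ of $s$. If $s$ is noncritical or flat, put $e_{s'}=e_s$. Otherwise, if $s$ has level $n$, put
$$e_{s'}=e_s\wedge\langle n\rangle\top\wedge\bigwedge_{t\text{ exit of }s}\neg\rho_t.$$
6. Let $\ell_s$ be equivalent to $e_z$, where $z$ is the leaf reached from $s$ by continuations.

If $s$ has level $n$, then $e_s$ is $\Sigma_{n+1}$. Distinct children of a node have incompatible sentences $e$. For a non-leaf $s$,
$$T+\langle n\rangle\top\vdash e_s\to e_{s'}\vee\bigvee_{t\text{ exit of }s}e_t.\tag{3}$$

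At a leaf $A\Rightarrow\nabla_NC$, declare exactly the variables of $A$ true. At a leaf of mode $\Diamond$, declare all variables true. Put
$$p^*=\bigvee\{e_z: p\text{ is true at the leaf }z\}.$$

### 3.4. Verification

The formula $G_s$ bounds the proofs that weak exits take into account. The next lemma says that the bound exists, but under $\ell_s$ it exceeds every numeral.

**Lemma 4.** *Let $s$ have level $n$.*

(a) $T+\langle n\rangle\top\vdash e_s\to\exists k\,\neg G_s(k)$.

(b) $T\vdash\forall k\,\Box(\ell_s\to G_s(\bar k))$.

*Proof.* (a) The sentence $e_s$ implies $\rho_a$, where $a$ is as in clause 2 and has level at most $n$. Apply Lemma 3.

(b) Continuations change neither $\ell$ nor $G$, so we may assume $s$ is an exit. If it is strict, small reflection gives the instances $0,\dots,k$ of $\chi_s$ in $T+\ell_s$. Their witnesses can be put into one sequence by a proof of size elementary in $k$.

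Suppose $s$ is weak, with left side $D$. Following continuations from $s$, we meet a critical node of level $n+1$ with left side $D^+$. It is not flat, since $D^+$ contains a $\Diamond$. So $\ell_s$ implies $\langle n+1\rangle\top$, and hence $\mathrm I\Sigma_n$. It also implies $\rho_s$, and therefore $\neg\chi_s$.

Thus $T+\ell_s$ proves that some $k'$ with $G_s(k')$ bounds a proof of $\ell_s\to\pi$ with $\pi$ false. Small reflection gives $k'>\bar k$, and so $G_s(\bar k)$. This argument is uniform in $k$ and formalizes in EA. ∎

**Lemma 5.** *If the goal at $s$ has left side $A$, then $\ell_s\le A^*$.*

*Proof.* Induct from the leaves. Leaves and noncritical nodes are immediate. Let $s$ be critical of level $n$. Its continuation gives $\ell_s\le(A^+)^*$.

Let $t$ be an exit of $s$, with left side $D$. Lemma 3 gives $\ell_s\vdash\chi_t$. If $t$ is strict, then
$$\ell_s\le\Diamond_n\ell_t\le\Diamond_nD^*\le\nabla_nD^*.$$

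If $t$ is weak, then $G_t=G_s$. Reason in $T$, and let $k$ be a proof of $\ell_t\to\pi$ with $\pi\in\Pi_{n+1}$. By Lemma 4(b), $T+\ell_s$ proves $G_t(\bar k)$, and so proves $\pi$ by $\chi_t$. Hence $\ell_s\le\nabla_n\ell_t\le\nabla_nD^*$.

In mode $\nabla$ this covers every conjunct of $A$. In mode $\Diamond$, continuations lead to a leaf of mode $\Diamond$. So $\ell_s\le P^*$, and (2) applies. ∎

The next lemma handles the worlds in which (3) gives no information.

**Lemma 6.** *If $s$ is critical and not flat, with goal $A\Rightarrow M_nC$, then $C^*\vdash e_s\to\langle n\rangle\top$.*

*Proof.* If $C$ contains a $\Diamond$, then $C\vdash\Diamond_n\top$ is derivable. Suppose it does not. By Lemma 1(b), $C$ contains a variable.

We claim that no critical descendant $t\ne s$ of level $n$ is flat. Since $C$ is $\Diamond$-free, the mode never changes from $\nabla$ to $\Diamond$ after $s$. So if $t$ has mode $\Diamond$, all exits after $s$ on the path to $t$ are weak. There is at least one, since $s'$ has level $n+1$. Thus $t$ has the left side of a weak exit, which contains a $\Diamond$. This proves the claim.

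Every path from $s$ to a leaf leaves level $n$ at a critical node. Hence every leaf $z$ descending from $s$ satisfies $e_z\vdash\langle n\rangle\top$. For other leaves, $e_z\vdash\neg e_s$. So every $p^*$ proves the $\Pi_{n+1}$-sentence $e_s\to\langle n\rangle\top$. This property of a theory survives adding conjuncts and applying $\nabla_m$ with $m\ge n$. It therefore holds for $C^*$. ∎

**Lemma 7.** *Let $s$ have goal $A\Rightarrow M_nC$.*

(a) *In mode $\nabla$, $C^*\vdash\neg e_s$.*

(b) *In mode $\Diamond$, $T\vdash\forall k\,\Box_{C^*}(e_s\to G_s(\bar k))$.*

(c) *In both modes, $(M_nC)^*\vdash\neg e_s$.*

*Proof.* Both $\neg e_s$ and $e_s\to G_s(k)$ are $\Pi_{n+1}$. So (a) gives (c) in mode $\nabla$. In mode $\Diamond$, (b) shows that $\Diamond_nC^*$ proves $e_s\to\forall k\,G_s(k)$. It also proves $\langle n\rangle\top$, so Lemma 4(a) gives (c).

We prove (a) and (b) by induction from the leaves.

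At a leaf of mode $\nabla$, some variable $p$ of $C$ is false, so $p^*\vdash\neg e_s$. At a leaf of mode $\Diamond$, use Lemma 4(b).

Let $s$ be noncritical. In mode $\nabla$, use (c) for $s'$. In mode $\Diamond$, the goal at $s'$ is $A\Rightarrow\Diamond_nE$, where $C^*\le\nabla_nE^*$. Provably, every $\Pi_{n+1}$-theorem of $E^*$ is then a theorem of $C^*$. So (b) transfers from $s'$.

Let $s$ be critical. Then $C^*\vdash e_s\to e_{s'}\vee\bigvee_te_t$. This is trivial if $s$ is flat, and follows from (3) and Lemma 6 otherwise. By induction, $C^*$ refutes $e_t$ for each strict exit $t$. The continuation and the weak exits have the same mode and the same formula $G$ as $s$. Their induction hypotheses, with $C^*\le(C^+)^*$, handle the remaining disjuncts. ∎

*Proof of Proposition 2.* Suppose $A^*$ contains $C^*$. Lemmas 5 and 7 give $\ell_o\vdash\neg e_o$. But $\ell_o\vdash e_o$, so $T\vdash\neg\ell_o$, and $\chi_o$ is false.

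Since $T$ is sound, every $\langle n\rangle\top$ is true. Thus $e_o$ is true by Lemma 3. By (3), $e_z$ is true for some leaf $z$. Lemma 4(b) and soundness make every $G_z(k)$ true, contradicting Lemma 4(a). ∎

This proves Theorem A.

## 4. Proof of Theorem B

Assume $T\supseteq\mathrm{PA}$. PA proves all realizations of theorems of GLPC. The GL principles and (C1) are the usual properties of $[n]$, including provable $\Sigma_{n+1}$-completeness [2]. Axioms (C2)–(C4) and the first part of (C5) follow from the definitions. For the second part of (C5), note that $S^*\to\pi$ is $\Pi_{n+1}$ whenever $\pi$ is.

The completeness proof builds on critical successors [15], Solovay functions with decreasing ranks [7, 9, 14], and the layered construction for GLP [3, 12, 13]. Combining them raises two problems. Moves at different levels must share a termination argument. Also, $\rhd_k$ is $\Pi_2$, so level-1 moves can falsify it, while its counterexamples must be supplied at level 0. The *potentials* and *cone moves* below solve these problems.

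### 4.1. Finite structures

Fix a formula $\varphi_0$ and $N\ge2$ larger than its indices. Let $\Phi$ be the least set containing $\varphi_0$ that is closed under subformulas and contains $[k]\neg\alpha$ and $[k]\neg\beta$ whenever it contains $\alpha\rhd_k\beta$. This set is finite.

Consider a finite set $X$, with sets $V_n(x)\subseteq X$ for $x\in X$ and $n<N$. Each point has a *label*, a truth assignment to $\Phi$ respecting the Boolean connectives. Write $x\Vdash\psi$ if the label makes $\psi$ true. Also write

- $x\prec_jz$ if $z\in V_n(x)$ for all $n\le j$;
- $x\sqsubseteq_kz$ if every $k$-literal true at $x$ is true at $z$, considering only members of $\Phi$ and their negations.

We call this a *structure* if the following hold for formulas in $\Phi$.

**(S1)** If $z\in V_n(x)$, then $V_n(z)\subsetneq V_n(x)$, and $x\Vdash[n]\psi$ implies $z\Vdash\psi$.

**(S2)** If $x\nVdash[n]\psi$, there is $z\nVdash\psi$ with $x\prec_nz$ and $x\sqsubseteq_nz$.

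**(S3)** Let $v\Vdash\alpha\rhd_k\beta$, $a\in V_j(v)$ and $a\Vdash\alpha$. If $j>k$, then $v\nVdash[k]\neg\beta$. If $j\le k$, there is $z\Vdash\beta$ with $v\prec_jz$, $a\sqsubseteq_kz$, and $V_n(z)\subseteq V_n(a)$ for $j\le n\le k$.

**(S4)** If $w\nVdash\gamma\rhd_i\delta$, there is a *cone* $(y,y^\circ,K)$, where $y,y^\circ\in X$ and $K\subseteq X$, such that:

- (a) $y$ and $y^\circ$ have the same label, $y\Vdash\gamma$, and $V_n(y^\circ)\subseteq V_n(y)$ for all $n$. Also $y^\circ\in V_0(w)$ and $V_0(y)\subseteq V_0(w)$.
- (b) $y^\circ\in K$, $V_i(y)\subseteq K$, and $\delta$ is false throughout $K$.
- (c) If $w\Vdash\alpha\rhd_k\beta$, $k\ge i$, $a\in K$ and $a\Vdash\alpha$, there is $z\in K\cap V_0(w)$ with $z\Vdash\beta$ and $a\sqsubseteq_kz$. Moreover $V_n(z)\subseteq V_n(a)$ for $i\le n\le k$, and $V_n(z)\subseteq V_n(y)$ for $n<i$.

**Lemma 8.** *There is a structure whose labels are exactly the restrictions to $\Phi$ of the maximal GLPC-consistent sets.*

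*Proof.* Let $\Gamma,\Delta,\Theta$ range over maximal consistent sets. Write $\Gamma R_n\Delta$ if $[n]\psi\in\Gamma$ always implies $\psi\in\Delta$. Write $\Gamma\le_n\Delta$ if every $n$-literal in $\Gamma$ is in $\Delta$. Both relations are transitive and shrink as $n$ increases. We have $R_n\subseteq{\le_n}$, and $\Gamma\le_n\Delta R_n\Theta$ implies $\Gamma R_n\Theta$.

*Ideals.* A *$(\Gamma,j)$-ideal* is a set $I$ of formulas that contains $\bot$, is closed under disjunction, and contains $\varphi$ whenever $\psi\in I$ and $\varphi\rhd_j\psi\in\Gamma$. By (C2), every formula outside $I$ belongs to a maximal consistent set disjoint from $I$. Furthermore:

> $(\ast)$ If $\Delta\cap I=\varnothing$, $\alpha\in\Delta$, $\alpha\rhd_k\beta\in\Gamma$ and $k\ge j$, there is $\Theta\ni\beta$ with $\Theta\cap I=\varnothing$ and $\Delta\le_k\Theta$.

Otherwise $\beta\wedge S$ provably implies a member of $I$, for some conjunction $S$ of $k$-literals in $\Delta$. Then (C2) and (C5) put $\alpha\wedge S$ in $I\cap\Delta$, a contradiction.

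*Types.* Call a class of maximal consistent sets *definable* if it consists of those containing some fixed formula. Definable classes are closed under Boolean operations and $R_n$-preimages. By downward recursion we define definable classes $\mathcal M_n$, and maps $\tau_n$ with finite range and definable fibres.

Let $\mathcal M_N$ contain every $\Gamma$, and put $\tau_N\Gamma=\Gamma\cap\Phi$. Let $\mathcal M_n$ consist of those $\Gamma\in\mathcal M_{n+1}$ that have no $R_n$-successor in $\mathcal M_{n+1}$ with the same value of $\tau_{n+1}$. For every $\Gamma$ put
$$U_n\Gamma=\{\tau_n\Delta:\Gamma R_n\Delta,\ \Delta\in\mathcal M_n\},\qquad \tau_n\Gamma=(\tau_{n+1}\Gamma,\,U_n\Gamma).$$

To justify this, let $c(\Gamma)$ count the values of $\tau_{n+1}$ on $R_n$-successors of $\Gamma$ in $\mathcal M_{n+1}$. The function $c$ is bounded and has definable fibres. If $\Gamma R_n\Delta\in\mathcal M_n$, then $c(\Delta)<c(\Gamma)$. Induction on $c$ shows that $\tau_n$ is well defined, with finite range and definable fibres.

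Let $X$ be the range of $\tau_0$, labelled by $\tau_N$, and put
$$V_n(\tau_0\Gamma)=\{\tau_0\Delta:\tau_n\Delta\in U_n\Gamma\}.$$
Note that
$$\Gamma\le_k\Delta\ \text{ implies }\ U_n\Delta\subseteq U_n\Gamma\ \text{ for all }n\le k.\tag{4}$$

*Normalization.* Given $\Delta$, put $\Delta_N=\Delta$. Apply Löb's axiom to the formula defining the $\tau_{n+1}$-fibre of $\Delta_{n+1}$ within $\mathcal M_{n+1}$. This gives $\Delta_n\in\mathcal M_n$ in the same fibre, equal to $\Delta_{n+1}$ or an $R_n$-successor of it. Put $\Delta^\circ=\Delta_0$.

Then $\tau_n\Delta^\circ=\tau_n\Delta_n$, and $\Delta_n$ is $\Delta$ or an $R_n$-successor of $\Delta$. Consequently $\Delta^\circ$ has the same label as $\Delta$, and
$$U_n\Delta^\circ\subseteq U_n\Delta,\qquad \Gamma R_j\Delta\ \text{ implies }\ \tau_0\Gamma\prec_j\tau_0\Delta^\circ.\tag{5}$$

*The conditions.* (S1) follows from (4) and the fact that $\tau_n\Delta\notin U_n\Delta$ for $\Delta\in\mathcal M_n$. For (S2), normalize an $R_n$-successor omitting $\psi$.

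For (S3), let $v=\tau_0\Gamma$. Choose an $R_j$-successor $\Delta$ of $\Gamma$ with the same $\tau_j$-value as $a$. If $j>k$, then $\langle k\rangle\alpha\in\Gamma$, so $\langle k\rangle\beta\in\Gamma$ by (C4). If $j\le k$, use $I=\{\varphi:[j]\neg\varphi\in\Gamma\}$. It is a $(\Gamma,j)$-ideal by (C4), and the sets disjoint from it are the $R_j$-successors of $\Gamma$. Take $\Theta$ from $(\ast)$. By (4) and (5), $z=\tau_0\Theta^\circ$ works.

For (S4), let $w=\tau_0\Gamma$, and use the $(\Gamma,i)$-ideal $I=\{\varphi:\varphi\rhd_i\delta\in\Gamma\}$. Choose $\Delta\ni\gamma$ disjoint from $I$. Put
$$\mathcal K=\{\Theta:\Theta\cap I=\varnothing,\ \Delta\le_i\Theta\}.$$
By (C2), members of $\mathcal K$ omit $\delta$ and are $R_0$-successors of $\Gamma$. By (C3) and (C4), $\varphi\in I$ implies $\langle i\rangle\varphi\in I$. So $\mathcal K$ is closed under $R_i$-successors.

Let $y=\tau_0\Delta$ and $y^\circ=\tau_0\Delta^\circ$. Let $K$ consist of the points whose $\tau_i$-value occurs in $\mathcal K$. Then $\Theta\in\mathcal K$ implies $\tau_0\Theta^\circ\in K$, and (a) and (b) follow.

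For (c), choose $\Delta'\in\mathcal K$ with the same $\tau_i$-value as $a$. By $(\ast)$ there is $\Theta\in\mathcal K$ with $\beta\in\Theta$ and $\Delta'\le_k\Theta$. Take $z=\tau_0\Theta^\circ$, and apply (4) and (5) to $\Delta'\le_k\Theta$ and $\Delta\le_i\Theta$. ∎

### 4.2. Positions

Fix any structure, a point $x_0$, and one cone for each instance of (S4).

A *position* is a finite sequence of moves, formed by the rules below, whose levels are nondecreasing and less than $N$. Its level is that of its last move. A move records a *level*, a *name*, a numerical *rank*, and two auxiliary numbers, which are arbitrary for now. We identify positions with their codes. A position is larger than its proper prefixes and than all numbers recorded in it.

Let $h|n$ be the prefix of $h$ consisting of the moves of level $\le n$. A prefix of $h$ is an *$n$-prefix* if its moves have level $\le n$ and the remaining moves of $h$ have level $\ge n$.

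Each move determines a *point*, a *proxy* with the same label, and a *potential*. Potentials are pairs in $(\mathbb N\cup\{\infty\})^2$, ordered lexicographically. For nonempty $h$, let $x_h,x_h^\circ,r_h$ be the point, proxy and rank of its last move. Let $P_n(h)$ be the potential of its last level-$n$ move, or $(\infty,\infty)$ if there is none.

Say that $(z,q)$ *fits $h$ at $n$* if
$$V_n(z)\subseteq V_n(x_{h|n})\qquad\text{and}\qquad(|V_n(z)|,q)<P_n(h).$$
This depends on $h$ only through $h|n$.

There are three kinds of moves.

**Initial moves.** Exactly the first move of a nonempty position is initial. It has level 0, name $\iota$, any rank, point and proxy $x_0$, and potential $(|V_0(x_0)|,\infty)$.

**Cone moves.** These may follow a nonempty $h$ of level 0. They have level 0 and any rank. The name is a pair $(f,\gamma\rhd_i\delta)$, where $f$ is a position of level $\le1$, $f|0=h$, and $w:=x_f^\circ\nVdash\gamma\rhd_i\delta$. If $(y,y^\circ,K)$ is the associated cone, the move has point $y$, proxy $y^\circ$, and potential $(|V_0(w)|-1,\infty)$.

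**Ordinary moves.** Such a move has a level $k$, a rank $q$, and a name $z\in X$. Its point and proxy are $z$, and its potential is $(|V_k(z)|,q)$. To append it to $h$, there must be a nonempty prefix of $h$ that is $\le q$. The longest such prefix $g$ is the *base* of the move. Let $j$ be the level of the move following $g$, which is the new move if $g=h$. We require:

- **(O1)** $x_g\prec_jz$ and $x_h\sqsubseteq_kz$.
- **(O2)** $(z,q)$ fits $h$ at every $n\le k$.
- **(O3)** Suppose the move following $g$ is a cone move named $(f,\gamma\rhd_i\delta)$, with $f\le q$, and all later moves, including the new one, have level $\ge i$. Then $z$ lies in the set $K$ of that cone.

Being a position is primitive recursive. By (O1), the following holds for formulas in $\Phi$.

> **Persistence.** Moves of level $>n$ do not change the value of $[n]\psi$. Moves of level $\ge1$ do not make a false $\rhd$-formula true. Moves of level $\ge2$ do not change the value of any $\rhd$-formula.

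**Lemma 9** (PA). *Let $h$ be a nonempty position.*

(a) *$(z,q)$ fits $h$ at $n$ if $z\in V_n(x_h)$, or if $V_n(z)\subseteq V_n(x_h^\circ)$ and $q<r_h$.*

(b) *The potentials of moves of any one level strictly decrease along $h$.*

(c) *Let $g$ be a nonempty proper $n$-prefix of $h$. If $g\le r_h$, or if the last move is a cone move, then $x_h^\circ\in V_n(x_g)$.*

(d) *Suppose $h$ contains a cone move named $(f,\gamma\rhd_i\delta)$, with $f\le r_h$, and all later moves have level $\ge i$. Then $x_h^\circ$ lies in its set $K$.*

*Proof.* Inspecting the last move, using (O2), (S1) and (S4a), gives
$$V_n(x_h^\circ)\subseteq V_n(x_h)\subseteq V_n(x_{h|n}),$$
$$(|V_n(x_h^\circ)|,r_h)\le P_n(h),\qquad(|V_n(x_h)|-1,\infty)\le P_n(h).\tag{6}$$
Together with (S1), these give (a).

For a cone move following a position $g$, apply (6) to its $f$. This shows that its potential is below $P_0(f)=P_0(g)$, and that
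$$V_0(y)\cup\{y^\circ\}\subseteq V_0(w)\subseteq V_0(x_g).\tag{7}$$
With (O2), this proves (b).

For (c), moves of level $n$ do not enlarge $V_n$, by (O2) and (7). By (6), it follows that $V_n(x_{g'})\subseteq V_n(x_g)$ for every prefix $g'$ of $h$ extending $g$. If the last move is a cone move, then $n=0$, and (7) finishes the proof. Otherwise its base $g'$ extends $g$ and is followed by a move of level $\ge n$. So (O1) gives $x_h^\circ\in V_n(x_{g'})$.

For (d), let $g$ be the prefix before the cone move and $g^+$ the prefix ending with it. Then $g\le f\le r_h$. If $h=g^+$, use (S4b). If the last move is ordinary with base $g$, use (O3). Otherwise (c) applies to the $i$-prefix $g^+$, and gives $x_h^\circ\in V_i(y)\subseteq K$. ∎

### 4.3. The run

We define in PA a position $H$, together with formulas $\lambda$ and $\mathrm{Cor}$ such that

- $\lambda(\nu)$ holds iff the last move of $H$ has name $\nu$;
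- $\mathrm{Cor}(f)$ holds iff $f$ is a prefix of $H|1$.

The formula $\mathrm{Cor}$ will be $\Pi_1$. The definition uses the Gödel numbers of both formulas, by the fixed point lemma.

A *$k$-witness for $h$* is a number $t$ coding

1. a name $\nu$ and a rank $q$ of a level-$k$ move that may be appended to $h$;
2. a $T$-proof $p\le q$ of $\lambda(\bar\nu)\to\forall u\,\sigma(u)$, where $\sigma\in\Sigma_k$;
3. a number $u$ for which $\sigma(\bar u)$ is false.

If $\nu=(f,\gamma\rhd_i\delta)$, we also require that $\mathrm{Cor}(f)$ have no counterexample $\le t$. Being a $k$-witness is primitive recursive for $k=0$, and $\Pi_k$ for $k\ge1$.

Start with the empty position. At $h$, take the least $k$ for which there is a $k$-witness, and then the least $k$-witness $t$. Append the corresponding move, with $t$ as its first auxiliary number. The second auxiliary number is 0 unless $k=1$. In that case it is the least $b$ such that, for each $t'<t$, the $\Pi_1$-statement "$t'$ is a 1-witness for $h$" has a counterexample $\le b$.

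PA proves that this process stops: the levels stabilize, and then the potentials decrease by Lemma 9(b). Let $H$ be the final position.

Correctness of a level-0 step is primitive recursive. Correctness of a level-1 step is $\Pi_1$, because $b$ certifies the minimality of $t$. So $\mathrm{Cor}$ can indeed be taken to be $\Pi_1$.

**Lemma 10.** *The formula "$g$ is an $n$-prefix of $H$" is $\Sigma_{n+1}$ in PA. Moreover, PA proves:*

(a) *For every $q$, $T\vdash H\ne\varnothing\to r_H>\bar q$.*

(b) *Suppose a move of level $k$, name $\nu$ and rank $q$ may be appended to $H|k$. If $\nu=(f,\gamma\rhd_i\delta)$, suppose also $\mathrm{Cor}(f)$. Then every $\pi\in\Pi_{k+1}$ such that $\lambda(\bar\nu)\to\pi$ has a $T$-proof $\le q$ is true.*

*Proof.* Being an $n$-prefix means that $g$ consists of correct steps of level $\le n$ and has no $k$-witness for $k<n$. This is $\Sigma_{n+1}$ by collection.

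(a) Reason in $T$. If the last move has rank $\le\bar q$ and name $\nu$, then $\lambda(\nu)$ holds. Its witness supplies a proof $\le\bar q$ that $\lambda(\bar\nu)$ implies a false sentence. Small reflection excludes each of these finitely many proofs.

(b) Otherwise $H|k$ has a $k$-witness, and the process makes another move of level $\le k$. ∎

Define $p^*$ to say "$H\ne\varnothing$ and $x_H\Vdash p$".

### 4.4. The truth lemma

**Lemma 11.** *For each $\psi\in\Phi$, PA proves that if $H\ne\varnothing$, then $\psi^*$ holds iff $x_H\Vdash\psi$.*

*Proof.* Induct on formulas, treating $[k]\neg\beta$ before $\alpha\rhd_k\beta$. Variables and Boolean connectives are immediate.

Reason in PA, assuming $H\ne\varnothing$. When we argue inside $T$, we write $H'$ for the final position as described there. Objects of the outer argument, including $H$, then enter as numerals. The induction hypothesis is available inside $T$ too.

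**Case 1: $x_H\nVdash[n]\psi$.** Put $h=H|n$. By persistence, $x_h^\circ\nVdash[n]\psi$. Apply (S2) to $x_h^\circ$ to obtain $z\nVdash\psi$. Then $x_h\prec_nz$ and $x_h\sqsubseteq_nz$.

For every $q\ge h$, the ordinary move of level $n$, rank $q$ and name $z$ may be appended to $h$. Indeed, its base is $h$, (O2) holds by Lemma 9(a), and (O3) is vacuous. Lemma 10(b) gives $\langle n\rangle\lambda(\bar z)$. Since $T\vdash\lambda(\bar z)\to\neg\psi^*$, we obtain $\neg[n]\psi^*$.

**Case 2: $x_H\Vdash[n]\psi$.** Put $g=H|n$, so that $x_g\Vdash[n]\psi$. The sentence saying that $g$ is an $n$-prefix of the final position is a true $\Sigma_{n+1}$-sentence. Assume it inside $T$.

By Lemma 10(a), $r_{H'}>g$, so $g$ is a proper prefix of $H'$. Lemma 9(c) and (S1) give $x_{H'}\Vdash\psi$, and hence $\psi^*$. Thus $[n]\psi^*$ holds.

**Case 3: $x_H\nVdash\gamma\rhd_i\delta$.** Put $f=H|1$ and $\nu=(f,\gamma\rhd_i\delta)$. By persistence, a cone move named $\nu$ may be appended to $H|0$, with any rank. Since $\mathrm{Cor}(f)$ holds, Lemma 10(b) shows that $T+\lambda(\bar\nu)$ is consistent.

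Let $\sigma$ be the $\Sigma_{i+1}$-sentence "some $i$-prefix of $H'$ ends with a move named $\nu$". In $T$, $\lambda(\bar\nu)$ implies $\gamma^*\wedge\sigma$. By Lemmas 10(a) and 9(d), $\sigma$ implies $x_{H'}^\circ\in K$, and hence $\neg\delta^*$.

So $\neg\sigma$ is a $\Pi_{i+1}$-consequence of $\delta^*$ but not of $\gamma^*$.

**Case 4: $x_H\Vdash\alpha\rhd_k\beta$.** Suppose $T\vdash\beta^*\to\pi$, where $\pi\in\Pi_{k+1}$. Choose $q\ge H$ that bounds proofs of $\lambda(\bar z)\to\pi$ for all $z\Vdash\beta$. By collection, choose $b$ such that every false $\mathrm{Cor}(f)$ with $f\le q$ has a counterexample $\le b$.

By $\Sigma_1$-completeness, $T$ proves:

- (i) $H|0$ is a prefix of $H'$ and has no 0-witness $\le b$.
- (ii) Every $f\le q$ for which $\mathrm{Cor}(f)$ has no counterexample $\le b$ is a prefix of $H$.

Reason in $T+\alpha^*$. We must prove $\pi$.

Put $a=x_{H'}^\circ$, so $a\Vdash\alpha$. Let $g$ be the longest prefix of $H'$ that is $\le q$. It extends $H|0$ by (i). It is proper, since $r_{H'}>q$. Let $j$ be the level of the next move. Lemma 9(c) gives $a\in V_j(x_g)$.

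Since $\mathrm{Cor}(g|1)$ holds, (ii) shows that $g|1$ is a prefix of $H$. In particular, $g|0=H|0$. Persistence along $H$ gives $x_{g|1}\Vdash\alpha\rhd_k\beta$. Persistence along $g$ then gives $x_g\Vdash\alpha\rhd_k\beta$.

If $j>k$, then (S3) and persistence give $x_{H'}\nVdash[k]\neg\beta$. By the induction hypothesis, $\langle k\rangle\beta^*$ holds. Hence $\pi$ holds.

Now let $j\le k$, and put $h=H'|k$, which properly extends $g$. By Lemma 10(b), it suffices to find $z\Vdash\beta$ such that the ordinary move of level $k$, rank $q$ and name $z$ may be appended to $h$. Its base will be $g$. We use two observations.

- If $a\sqsubseteq_kz$, then $x_h\sqsubseteq_kz$, by (O1) for the moves after $h$.
- If $n\le k$ and $V_n(z)\subseteq V_n(a)$, then $(z,q)$ fits $h$ at $n$, by Lemma 9(a) applied to $H'$.

The hypothesis of (O3) does not depend on $z$. Suppose first that it fails. Take $z$ from (S3), with $v=x_g$. The observations give (O1), and (O2) for $j\le n\le k$. For $n<j$ we have $z\in V_n(x_g)$ and $g|n=h|n$. So Lemma 9(a), applied to $g$, gives the rest of (O2).

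Suppose instead that the hypothesis of (O3) holds, for a cone move named $(f,\gamma\rhd_i\delta)$. Then $j=0$, $g=H|0$ and $k\ge i$. By (i), the witness of this cone move exceeds $b$. Hence $\mathrm{Cor}(f)$ has no counterexample $\le b$, and (ii) makes $f$ a prefix of $H$. Since $f|0=H|0$, persistence gives
$$w=x_f^\circ\Vdash\alpha\rhd_k\beta.$$

All moves of $H'$ after the cone move have level $\ge i$. So $a\in K$ by Lemma 9(d). Take $z$ from (S4c). Then (O3) holds. By (7), $z\in V_0(w)\subseteq V_0(x_g)$. The observations therefore give (O1), and (O2) for $i\le n\le k$.

For $n<i$, the position $h|n$ ends with the cone move, and $V_n(z)\subseteq V_n(y)$. If $n>0$, then $P_n(h)=(\infty,\infty)$. If $n=0$, then $P_0(h)=(|V_0(w)|-1,\infty)$, which exceeds $(|V_0(z)|,q)$ by (S1). So (O2) holds for these $n$ too.

Thus $T\vdash\alpha^*\to\pi$, as required. ∎

### 4.5. Conclusion of the proof

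**Part 1.** Suppose a structure has a point $x_0\nVdash\varphi_0$, and carry out the construction. By Lemma 10(a) and soundness, $H$ is empty in the standard model. By Lemma 10(b), $T+\lambda(\iota)$ is consistent. By Lemma 11, this theory proves $\neg\varphi_0^*$. Hence $T\nvdash\varphi_0^*$.

Lemma 8 supplies such a structure for every non-theorem, which proves completeness. Conversely, the existence of such a structure implies that $\varphi_0$ is a non-theorem, by the preceding paragraph and soundness. Conditions (S1)–(S4) are decidable. So the non-theorems are recursively enumerable, and GLPC is decidable.

**Part 2.** All realizations of $[n]\psi\to\psi$ are true, since $T$ is sound. Let $R$ be the conjunction of these formulas for $[n]\psi\in\Phi$. Suppose $\mathrm{GLPC}\nvdash R\to\varphi_0$. In the structure of Lemma 8, choose $x_0$ whose label satisfies $R$ and falsifies $\varphi_0$.

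Modify the run by making the initial move unconditionally, with rank and auxiliary numbers 0. Lemma 10(a) becomes: for every $q$, $T$ proves that $H$ has just one move or $r_H>\bar q$.

The proof of Lemma 11 is unchanged, except that Cases 2 and 4 must allow $H'$ to have just one move.

- In Case 2 we then have $g=H'$ and $x_0\Vdash[n]\psi$. So $x_0\Vdash\psi$ by $R$.
- In Case 4 we then have $H'=H|0$, so $x_0$ satisfies both $\alpha\rhd_k\beta$ and $\alpha$. By $R$, $x_0\nVdash[k]\neg\alpha$. By (C4), $x_0\nVdash[k]\neg\beta$. The induction hypothesis gives $\langle k\rangle\beta^*$, and hence $\pi$.

By soundness, $H$ has just one move in the standard model. So $\varphi_0^*$ is false.

Thus all realizations of $\varphi_0$ are true iff $\mathrm{GLPC}\vdash R\to\varphi_0$. This proves part 2 and its decidability. ∎
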